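# Optimal homodyne test of nonclassicality for phase-diffused squeezed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-diffused squeezed states are always nonclassical, and the characteristic function of the $P$ function reveals this even when no squeezing is left. We determine how many homodyne data are needed. For squeezing parameter $r\to\infty$ and efficiency $\eta<1$, the characteristic-function criterion requires of the order of $(re^{2r})^{1/\eta}$ data points. A test based on Gaussian-filtered normally ordered moments requires only $e^{r}r^{2/\eta-1+o(1)}$, so losses no longer affect the exponential rate. We prove that no test on the same quadrature data can improve either exponent. For complete diffusion, no quantum measurement can improve the factor $e^r$. The weak-squeezing limit is solved as well. We also show that the smallest unfiltered moment matrix revealing the nonclassicality has dimension $[\frac12+o(1)]e^{2r}\ln r$.

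## I. Introduction

A state of light is called classical if it is a statistical mixture of coherent states,

$$\hat\rho=\int d^2\alpha\,P(\alpha)|\alpha\rangle\langle\alpha|,\tag{1}$$

with a Glauber-Sudarshan function $P$ that is a probability measure [1]. For squeezed light $P$ is highly singular. One then relies on indirect criteria, such as the bound $|\Phi|\le1$ on the characteristic function of $P$ [2], higher-order squeezing [3], or Agarwal's matrices of normally ordered moments [4].

Kiesel *et al.* compared these criteria for phase-diffused squeezed states [5]. They proved that $\Phi$ is unbounded for every phase distribution, and they observed $|\Phi|>1$ experimentally. Moment matrices up to dimension ten missed the completely diffused state. They concluded that the characteristic function can be the more powerful tool, and left open what larger matrices would show.

Later criteria use nonclassicality filters [6], single marginal distributions [7], matrices of phase-space distributions [8], and nonnegative polynomials [9]. Closest to our question, Kühn and Vogel compared numerically the amounts of data that filters and the characteristic function require for one completely diffused state [10]. To our knowledge, no earlier work determines the least amount of data needed for these states, or identifies a test that attains it.

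In this paper we do both. First, we calculate the cost of the characteristic-function criterion. Second, we find the dimension at which moment matrices begin to detect the states. Third, we prove that suitably filtered moments give an asymptotically optimal test.

Let us consider a squeezed vacuum state with variances $V_x=1-\delta<1$ and $V_p=1+s>1$, where the vacuum variance is unity. It is rotated by a random angle $\varphi$ with $\pi$-periodic distribution $p(\varphi)$. We set

$$\Lambda=s/\delta,\qquad \lambda=\ln\ln\Lambda .\tag{2}$$

For a pure squeezed vacuum observed with efficiency $\eta$, one has $\delta=\eta(1-e^{-2r})$, $s=\eta(e^{2r}-1)$ and $\Lambda=e^{2r}$.

We study the limit $\Lambda\to\infty$, uniformly for $s\ge s_0>0$ and $\delta\le\delta_0<1$. It contains strong squeezing at fixed $\eta<1$, and also weak squeezing, $\delta\to0$, at fixed $V_p$. Unless stated otherwise, $p$ is bounded above and below by positive constants. This covers complete diffusion and Gaussian phase noise of any fixed nonzero width.

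Let $N_{\rm opt}$ be the least number of homodyne outcomes, at a given local-oscillator phase, with which some test declares nonclassicality with probability at least $2/3$ for our state and at most $1/3$ for every classical state. Our main result is

$$\boxed{\,N_{\rm opt}=\sqrt s\;(\ln\Lambda)^{[2K+o(1)]/\delta\,-\,1}\,}\tag{3}$$

with

$$K=\frac{sR}{V_p}\,\operatorname{artanh}\frac1R,\qquad R=\sqrt{2V_p-1}.\tag{4}$$

Here $s/V_p<K<1$. Table I summarizes the comparison.

| Method | Data needed for $r\to\infty$, $\eta$ fixed | Logarithm of data needed for $\delta\to0$, $V_p$ fixed |
|---|---|---|
| Characteristic function | of order $(re^{2r})^{1/\eta}$ | $\sim\delta^{-1}\ln(1/\delta)$ |
| Filtered moments (optimal for one quadrature) | $e^{r}r^{2/\eta-1+o(1)}$ | $\sim2K\delta^{-1}\ln\ln(1/\delta)$ |
| Any measurement (complete diffusion) | at least of order $e^r$ | not treated |

*Table I. Amounts of data required to verify nonclassicality.*

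## II. Measurement model

Let $g_v$ be the centered Gaussian density of variance $v$. We count $\varphi$ from the measured quadrature. The outcomes are independent, with density

$$q(y)=\int\nu(dv)\,g_{1+v}(y),\tag{5}$$

where $\nu$ is the distribution of $v=-\delta+(s+\delta)\sin^2\varphi$. Consequently,

$$\nu(dv)\asymp\frac{dv}{\sqrt{(v+\delta)(s-v)}},\qquad-\delta<v<s.\tag{6}$$

The symbol $\asymp$ denotes equality up to positive constant factors. These factors, and the constants $c,C>0$ below, depend only on $s_0$, $\delta_0$, the bounds on $p$, and a fixed small $\varepsilon>0$. We always take $\Lambda$ sufficiently large. In particular, $\nu([-\delta,0])\asymp\Lambda^{-1/2}$.

The quadrature densities of classical states are exactly the convolutions $g_1*\mu$, where $\mu$ is a probability measure.

Let $w$ be a polynomial times $e^{-\gamma x^2}$, with $0\le\gamma<1/2$, and let $Z$ be a standard normal variable. The sampling function $W(y)=\mathbb E\,w(y+iZ)$ satisfies $g_1*W=w$. The normally ordered expectation value is

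$$L(w)=\langle{:}w(\hat x){:}\rangle=\int Wq\,dy=\int\nu(dv)\,L_v(w),\qquad L_v(w)=\mathbb E\,w(\sqrt v\,Z).\tag{7}$$

For $v<0$ the root is imaginary, and Eq. (7) follows by analytic continuation in $v$. If $w\ge0$, the mean of $W$ is nonnegative in every classical state.

The components with $v>0$ contribute to $L$ through the nonnegative density $P_+=\int_{v>0}\nu(dv)g_v$. In Appendix A we show that

$$\frac{c\ln\Lambda}{\sqrt s\,(1+|x|/\sqrt\delta)}\le e^{x^2/2s}P_+(x)\le\frac{C\ln\Lambda}{\sqrt s},\tag{8}$$

$$\frac{c\ln(2+s)}{\sqrt s\,(1+y^2)}\le e^{y^2/2V_p}q(y)\le\frac{C\ln(2+s)}{\sqrt s}.\tag{9}$$

## III. Nonclassicality in terms of the characteristic function

Along the measured quadrature we have $\Phi(b)=\int\nu(dv)e^{-vb^2/2}$. Its estimator has variance $(e^{b^2}-\Phi^2)/N$ [5]. A violation of $\Phi\le1$ by one standard deviation therefore requires

$$N_{\rm CF}=\inf_{b:\,\Phi(b)>1}\frac{e^{b^2}-\Phi(b)^2}{[\Phi(b)-1]^2}\tag{10}$$

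data points. We now show that

$$\ln N_{\rm CF}=\frac{\ln\Lambda+\lambda+O(1)}{\delta}.\tag{11}$$

With $z=\delta b^2$, integration over the phase gives $\Phi\asymp e^{z/2}/(1+\sqrt{\Lambda z})$. The function $\Phi$ is convex in $z$, equals one at $z=0$, and is less than one at $z=1$. Hence $\Phi>1$ holds exactly for $z>z_0$, where $z_0>1$ and $e^{z_0}\asymp\Lambda z_0$. This means $z_0=\ln\Lambda+\lambda+O(1)$.

At $z=z_0+C$ we have $\Phi\ge2$, so the ratio in Eq. (10) is at most $e^{z/\delta}$. Conversely, the ratio is at least $e^{b^2}/\Phi^2-1$. This expression increases with $b$, because $1+v>0$, and it equals $e^{z_0/\delta}-1$ at $z_0$. This proves Eq. (11).

## IV. Nonclassicality in terms of moments

### A. Matrices of normally ordered moments

For a classical state, the matrices

$$M^{(l)}_\gamma=\Big(\langle{:}\hat x^{j+k}e^{-\gamma\hat x^2}{:}\rangle\Big)_{j,k=0}^{l-1}\tag{12}$$

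are positive semidefinite. Agarwal's matrices correspond to $\gamma=0$. Gaussian factors in conditions of this kind have been used in Ref. [8]. What matters here is the choice of their width. We write $\omega=2\gamma+1/s$ and consider the two cases

$$\gamma=0,\quad\omega=\frac1s\qquad\text{and}\qquad\gamma=\gamma_*=\frac{R-1}{2R(R+1)},\quad\omega=\frac{V_p}{sR}.\tag{13}$$

In both cases $\omega\le C/\sqrt s$, so $\omega\delta\to0$.

We will prove that the smallest dimension at which $M_\gamma^{(l)}$ has a negative eigenvalue is

$$l_{\min}=[1+o(1)]\,\frac{\lambda}{2\omega\delta}.\tag{14}$$

For Agarwal's matrices this reads $l_{\min}=[\frac12+o(1)]\Lambda\ln\ln\Lambda$, independently of the losses.

Let $u_j^{(\omega)}$ be the orthonormal Hermite functions with Gaussian factor $e^{-\omega x^2/2}$, see Appendix B. The functions $w_j=e^{x^2/2s}u_j^{(\omega)}$ are polynomials of degree $j$ times $e^{-\gamma x^2}$. We use the abbreviation $B=\sqrt{\lambda/\delta}$. For $-\delta\le v<0$, rescaling the Gaussian integral gives

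$$L_v(e^{x^2/2s}f)=\frac{L_{v'}(f)}{\sqrt{1-v/s}},\qquad v'=\frac{v}{1-v/s},\qquad|v'|\le\delta'=\frac{\delta}{1+1/\Lambda}.\tag{15}$$

### B. Construction of a witness

Let $l=\lceil(1+\varepsilon)\lambda/(2\omega\delta)\rceil$. We construct a real combination $F$ of the functions $u_j^{(\omega/2)}$, $j<l$, with $L^2$ norm $\|F\|=1$ and

$$L(e^{x^2/2s}F^2)\le-\frac{\ln\Lambda}{\sqrt s}.\tag{16}$$

The function $e^{x^2/2s}F^2$ is $e^{-\gamma x^2}$ times the square of a polynomial of degree less than $l$. Thus Eq. (16) gives the upper bound in Eq. (14).

Choose $\varepsilon'>0$ such that $(1-\varepsilon')(1-2\varepsilon')(1+\varepsilon)\ge1+\varepsilon/2$. Let $J$ be the set of odd integers in $[(1-\varepsilon')l,\,l)$, and put

$$F=|J|^{-1/2}\sum_{j\in J}(-1)^{(j-1)/2}u_j^{(\omega/2)}.$$

The real function $U_j(y)=-i(-1)^{(j-1)/2}u^{(\omega/2)}_j(iy)$ satisfies

$$U_j''=\left[\omega\left(j+\tfrac12\right)+\tfrac14\omega^2y^2\right]U_j,\qquad U_j(0)=0,\qquad U_j'(0)\ge c\sqrt{\omega j}\,(\omega/j)^{1/4}.$$

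Comparison with $U''=\omega jU$ gives $U_j(y)\ge c(\omega/j)^{1/4}\sinh(\sqrt{\omega j}\,y)$ for $y\ge0$. Since $|J|\asymp l$, we obtain

$$-F(iy)^2\ge c\,\Omega\sinh^2(\Omega y),\qquad\Omega^2=(1-\varepsilon')\omega l.$$

Every component with $v<0$ therefore contributes a negative amount to $L$. By Eq. (15), its modulus is at least $c\,\Omega(e^{2\Omega^2|v'|}-1)$.

We keep only the components with $v\le-(1-\varepsilon')\delta$. Their weight is at least $c\Lambda^{-1/2}$. They have $|v'|\ge(1-2\varepsilon')\delta$, so $2\Omega^2|v'|\ge(1+\varepsilon/2)\lambda$. Using $\Omega\ge\delta^{-1/2}$, and Eq. (8) for the components with $v>0$, we find

$$L(e^{x^2/2s}F^2)\le s^{-1/2}\left[C\ln\Lambda-c(\ln\Lambda)^{1+\varepsilon/2}\right].$$

This proves Eq. (16).

The upper bound in Eq. (14) extends to arbitrary phase distributions. Averaging $L$ over the local-oscillator phase gives its value for complete diffusion, so at least one quadrature has a negative expectation value.

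### C. A nonnegative density with the same moments

Let $n=\lfloor(1-\varepsilon)\lambda/(2\omega\delta)\rfloor$. We now construct a density $\mu\ge0$ with

$$\int w_j\,\mu\,dx=L(w_j),\qquad j\le2n+1.\tag{17}$$

Then $M_\gamma^{(n+1)}$ is positive semidefinite, which completes the proof of Eq. (14). For $\gamma=0$ the density is normalized, so a classical state reproduces all these moments.

Write $u_j=u_j^{(\omega)}$. By Eqs. (15) and (B3), the components with $v<0$ contribute zero to $L(w_j)$ for odd $j$. For $j=2k$ they contribute $b_ku_{2k}(0)$, where

$$b_k=\int_{v<0}\frac{\nu(dv)}{\sqrt{(1-v/s)(1+\omega v')}}\left(\frac{1-\omega v'}{1+\omega v'}\right)^k.$$

Put $\tau=(1+\omega\delta')/(1-\omega\delta')$. Then $\ln\tau=2\omega\delta[1+o(1)]$ and

$$0\le b_k\le C\Lambda^{-1/2}\tau^k,\qquad0\le b_{k+1}-b_k\le C\omega\delta\,\Lambda^{-1/2}\tau^k.\tag{18}$$

Let $h_k$ equal one for $k\le n$, decrease linearly to zero at $n'=\lfloor(1+\varepsilon)n\rfloor$, and vanish beyond. Its steps are at most $C/n\le C\omega\delta$. Define

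$$G=\sum_kh_kb_k\,u_{2k}(0)\,u_{2k},\qquad\mu=P_++e^{-x^2/2s}G.\tag{19}$$

Equation (17) holds by orthonormality. It remains to check the sign of $\mu$.

We have $\tau^{n'}\le(\ln\Lambda)^{1-\varepsilon^2/2}$. The numbers $h_kb_k$ are therefore at most $A=C\Lambda^{-1/2}(\ln\Lambda)^{1-\varepsilon^2/2}$, and their successive differences are at most $CA\omega\delta$ in modulus. Since $\omega n\asymp B^2$, Eq. (B2) gives

$$\|G\|^2\le CA^2B,\qquad\|xG\|^2\le CA^2\delta^2B^3.$$

Applying Eq. (B1) to $G$ and $xG$, we get $|G|\le CAB$ and $|xG|\le CA\lambda$. Consequently,

$$\left(1+\frac{|x|}{\sqrt\delta}\right)|G(x)|\le\frac{C\lambda(\ln\Lambda)^{1-\varepsilon^2/2}}{\sqrt s}=o\!\left(\frac{\ln\Lambda}{\sqrt s}\right).$$

Comparison with the lower bound in Eq. (8) shows that $\mu\ge0$.

### D. The completely diffused state of Ref. [5]

For given parameters, $l_{\min}$ can be found directly. Under complete diffusion, $\langle{:}\hat x^{2k}{:}\rangle=(2k-1)!!\,m_k$ with $m_0=1$ and

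$$(k+1)m_{k+1}=\left(k+\tfrac12\right)(s-\delta)\,m_k+k\,s\delta\,m_{k-1}.$$

This follows from $\sum_km_kz^k=[(1-sz)(1+\delta z)]^{-1/2}$. The $k$th Stieltjes continued-fraction coefficient of the even moments has the sign of $\det M_0^{(k+1)}$, provided that the preceding coefficients are positive [11].

Take the nominal values $V_x=0.36$ and $V_p=5.28$ of Ref. [5]. In units of $(s-\delta)/2$, the quotient-difference scheme [11], evaluated by hand and rounded, gives

$$1,\ 4.74,\ 4.88,\ 10.5,\ 8.12,\ 17.7,\ 9.87,\ 28.8,\ 7.59,\ 62.4,\ -17.3.$$

Hence $l_{\min}=12$, the next even dimension after the largest one examined there. This statement concerns the exact moments, without statistical errors.

## V. The optimal test

### A. Sampling functions

From now on $\gamma=\gamma_*$. Define

$$\kappa=\frac{R-1}{R+1},\qquad\tilde\omega=\frac{R}{2V_p},\qquad\tilde u_j=u_j^{(\tilde\omega)},\qquad\sigma_j=\kappa^{(2j+1)/4}.$$

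Note that $\tilde\omega\asymp\omega$ and $-\ln\kappa=2K\omega\asymp\omega$. Mehler's formula (B4), with $t=\sqrt\kappa$, becomes

$$e^{y^2/4V_p}\,g_1(y-x)\,e^{-x^2/2s}=\sum_j\sigma_j\,\tilde u_j(y)\,u_j(x).\tag{20}$$

To check this, use $(1+\kappa)/(1-\kappa)=R$ and $2\sqrt\kappa/(1-\kappa)=\sqrt{2s}=(\omega\tilde\omega)^{-1/2}$. The sampling function of $w_j$ is therefore

$$W_j(y)=\sigma_j^{-1}e^{y^2/4V_p}\tilde u_j(y).\tag{21}$$

These functions are orthogonal for the weight $e^{-y^2/2V_p}$, which matches the tails of the data. This is the reason for choosing $\gamma_*$.

Below, constants and powers of $B$ are absorbed into $(\ln\Lambda)^{o(1)/\delta}=e^{o(\lambda/\delta)}$. The same applies to the ratio $\ln\Lambda/\ln(2+s)$, which lies between $c$ and $C[1+\ln(1/\delta)]$.

### B. Sufficient number of data

Take $F$ and $l$ from Sec. IV B and expand $F^2=\sum_{j\le2l-2}d_ju_j$. By Eq. (B1), $\sum_jd_j^2=\int F^4dx\le CB$. The sampling function of the witness is $W=\sum_jd_jW_j$. Equations (16), (9) and (21) give

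$$\Delta:=-\int Wq\,dy\ge\frac{\ln\Lambda}{\sqrt s},\qquad Q:=\int W^2q\,dy\le\frac{C\ln\Lambda}{\sqrt s}\,B\kappa^{-2l}.$$

Squaring Eq. (20) and integrating over $x$ shows that $e^{y^2/2V_p}\sum_j\sigma_j^2\tilde u_j(y)^2\le1$. The Cauchy-Schwarz inequality then yields

$$\sup|W|\le C\sqrt B\,\kappa^{-2l}.$$

We use a product test of the kind known as testing by betting [12]. Put $t=\min\{\Delta/(2Q),\,1/(2\sup|W|)\}$, and declare nonclassicality if the data $y_1,\dots,y_N$ satisfy

$$\prod_{i=1}^N[1-tW(y_i)]\ge3.\tag{22}$$

For a classical state, each factor is positive and has mean at most one. By Markov's inequality, Eq. (22) then holds with probability at most $1/3$.

For our state, let $Y=\ln(1-tW)$. Since $|tW|\le1/2$, we have $Y\ge-tW-t^2W^2$ and $|Y|\le2t|W|$. Thus $\mathbb EY\ge t\Delta/2$ and $\mathbb EY^2\le2t\Delta$. By Chebyshev's inequality, Eq. (22) holds with probability at least $2/3$ once $N\ge C/(t\Delta)$. Hence

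$$N_{\rm opt}\le C\,\frac{\sqrt s\,B\kappa^{-2l}}{\ln\Lambda}\le\sqrt s\,(\ln\Lambda)^{[2(1+\varepsilon)K+o(1)]/\delta-1}.\tag{23}$$

This also bounds $Q/\Delta^2$, so the comparison with the significance measure of Eq. (10) is on equal terms.

If the local-oscillator phase is randomized, the data are those of the completely diffused state. The number of data in Eq. (23) therefore suffices for every phase distribution, without any knowledge of it.

### C. Necessary number of data

We show that $q$ is close to $g_1*\mu$, with $\mu$ from Eq. (19). Bounding a $\chi^2$ distance by moment matching and a Hermite expansion is a standard method for Gaussian mixtures [13].

The function $S=e^{y^2/4V_p}(q-g_1*\mu)$ is square integrable. By Eq. (21), its coefficient with respect to $\tilde u_j$ is $\sigma_j[L(w_j)-\int w_j\mu\,dx]$. Therefore

$$S=\sum_{k>n}a_k\,\tilde u_{2k}(0)\,\tilde u_{2k},\qquad a_k=(\kappa\omega/\tilde\omega)^{1/4}\,\kappa^k(1-h_k)\,b_k.$$

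For $k\ge n$, Eq. (18) and $1-\kappa\le C\omega$ imply

$$|a_k|\le C\Lambda^{-1/2}(\kappa\tau)^k,\qquad|a_{k+1}-a_k|\le C\omega\Lambda^{-1/2}(\kappa\tau)^k.$$

These bounds decay with $k$. Indeed,

$$R\omega\delta'=1-\frac{s(1-\delta)}{s+\delta}\le1-c.$$

We have $\ln\tau=2\operatorname{artanh}(\omega\delta')$ and $-\ln\kappa=2\operatorname{artanh}(1/R)$, so convexity of $\operatorname{artanh}$ gives $\kappa\tau\le e^{-c\omega}$. Because $\omega n\ge1$, it follows that

$$\sum_{k\ge n}(\kappa\tau)^{2k}(k+1)^{\pm1/2}\le C\omega^{-1}n^{\pm1/2}(\kappa\tau)^{2n}.$$

Equation (B2) now yields $\|S\|^2+\|yS\|^2\le CB\Lambda^{-1}(\kappa\tau)^{2n}$. We use the lower bound in Eq. (9), together with $\tau^n\le\ln\Lambda$ and $\Lambda\ge s$, to obtain

$$\chi^2:=\int\frac{(q-g_1*\mu)^2}{q}\,dy\le\frac{CB(\ln\Lambda)^2\kappa^{2n}}{\sqrt s\,\ln(2+s)}\le\frac{(\ln\Lambda)^{1-[2(1-\varepsilon)K-o(1)]/\delta}}{\sqrt s}.\tag{24}$$

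Let $q_{\rm cl}$ be $g_1*\mu$ normalized to one. It is the quadrature density of a classical state. The overlap $\mathcal A=\int\sqrt{q\,q_{\rm cl}}\,dy$ satisfies

$$1-\mathcal A^2=\min_{a\in\mathbb R}\|\sqrt q-a\sqrt{q_{\rm cl}}\|^2\le\|\sqrt q-\sqrt{g_1*\mu}\|^2\le\chi^2.$$

For $N$ outcomes, the total variation distance between the two distributions is at most $\sqrt{1-\mathcal A^{2N}}\le\sqrt{N\chi^2}$. A successful test needs a distance of at least $1/3$, so $N_{\rm opt}\ge1/(9\chi^2)$. Since $\varepsilon$ is arbitrary, Eqs. (23) and (24) prove Eq. (3).

### D. Arbitrary measurements

For complete diffusion, the factor $\sqrt s$ cannot be avoided by any measurement. The state is diagonal in the Fock basis, with generating function

$$\sum_k\langle k|\hat\rho|k\rangle z^k=\frac{p_0}{\sqrt{(1-\xi_+z)(1+\xi_-z)}}=\frac{p_0}{\pi}\int_0^\pi\frac{d\theta}{1-\xi(\theta)z}.$$

Here

$$\xi_+=\frac{s}{2+s},\qquad \xi_-=\frac{\delta}{2-\delta},\qquad p_0=\frac{2}{\sqrt{(2+s)(2-\delta)}},$$

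and $\xi(\theta)=\xi_+\cos^2\theta-\xi_-\sin^2\theta$.

Angles with $\xi(\theta)\ge0$ contribute unnormalized thermal states, which are classical. The remaining angles contribute an operator of trace norm at most $p_0/(1-\xi_-)\le C/\sqrt s$. Thus $\hat\rho$ lies within trace distance $C/\sqrt s$ of a classical state.

Trace distance is subadditive under tensor products. Every test, including collective measurements, therefore needs at least $c\sqrt s$ copies. At fixed efficiency, the homodyne test (22) reaches this bound up to a power of $r$.

## VI. Conclusion

We have determined the statistical cost of verifying the nonclassicality of phase-diffused squeezed light from one quadrature. The characteristic-function criterion always succeeds, but its cost grows as $(\Lambda\ln\Lambda)^{1/\delta}$, up to a factor $e^{O(1/\delta)}$. Moments with the Gaussian filter $\gamma_*$ reduce the cost to the optimal value (3). For strong squeezing, the exponential rate drops from $2/\eta$ to $1$, and no measurement can achieve a smaller rate for all phase distributions.

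These laws are asymptotic, and $\ln\ln\Lambda$ grows slowly. They give no numerical prediction for the data set of Ref. [5]. The sharp lower bound concerns one quadrature. Tests that combine several local-oscillator phases, or count photons, are constrained here only by Sec. V D.

## Appendix A: Bounds on the densities

For $0<v\le s$ we have $e^{x^2/2s}g_v(x)\le g_v(0)$. By Eq. (6),

$$e^{x^2/2s}P_+(x)\le C\int_0^s\frac{dv}{\sqrt{v(v+\delta)(s-v)}}\le\frac{C\ln\Lambda}{\sqrt s}.$$

For the lower bound, first let $x^2\le\sqrt{s\delta}$. On the interval $\sqrt{s\delta}\le v\le s$ we have $g_v(x)\nu(dv)\ge c\,dv/(v\sqrt s)$. Integration gives $P_+(x)\ge cs^{-1/2}\ln\Lambda$.

For arbitrary $x$, keep only $v\in[(1-t)s,s]$, with $t=1/[2(1+x^2/s)]$. This interval has weight at least $c\sqrt t$, and on it $x^2(1/v-1/s)\le1$. Hence

$$e^{x^2/2s}P_+(x)\ge\frac{c}{\sqrt s\,(1+|x|/\sqrt s)}.\tag{A1}$$

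If $x^2\ge\sqrt{s\delta}$, then $1+|x|/\sqrt\delta\ge\frac12\Lambda^{1/4}(1+|x|/\sqrt s)$. Since $\Lambda^{1/4}\ge c\ln\Lambda$, Eq. (8) follows.

The same steps apply to $q$. Because $1+v\ge1-\delta_0$, we have $e^{y^2/2V_p}q(y)\le q(0)\le Cs^{-1/2}\ln(2+s)$. The interval used for Eq. (A1) gives the same lower bound for $e^{y^2/2V_p}q(y)$, with $y$ in place of $x$. This implies the lower bound in Eq. (9) if $s$ is bounded or $y^2\ge\sqrt s$. In the remaining case, integration over $\sqrt s\le v\le s$ gives $q(y)\ge cs^{-1/2}\ln s$.

## Appendix B: Hermite functions

We use the standard properties [14] of

$$u_j^{(\omega)}(x)=(\omega/\pi)^{1/4}(2^jj!)^{-1/2}H_j(\sqrt\omega\,x)\,e^{-\omega x^2/2}.$$

They satisfy $-u_j''+\omega^2x^2u_j=(2j+1)\omega u_j$. At the origin, $u_j'(0)=\sqrt{2j\omega}\,u_{j-1}(0)$ and $u_{2k}(0)^2\asymp\sqrt{\omega/(k+1)}$, and $u_{2k}(0)$ has the sign $(-1)^k$.

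For a real combination $f$ of $u_0,\dots,u_m$, the differential equation gives

$$\sup f^2\le\|f\|\,\|f'\|\le\sqrt{(2m+1)\omega}\,\|f\|^2.\tag{B1}$$

Next, let $f=\sum_ka_ku_{2k}(0)u_{2k}$. The recurrence

$$\sqrt\omega\,xu_{2k+1}=\sqrt{k+\tfrac12}\,u_{2k}+\sqrt{k+1}\,u_{2k+2},$$

together with its value at $x=0$, shows that the coefficient of $u_{2k+1}$ in $xf$ is $\sqrt{(k+\frac12)/\omega}\;u_{2k}(0)(a_k-a_{k+1})$. Thus

$$\|f\|^2\le C\sqrt\omega\sum_k\frac{a_k^2}{\sqrt{k+1}},\qquad\|xf\|^2\le\frac C{\sqrt\omega}\sum_k\sqrt{k+1}\,(a_{k+1}-a_k)^2.\tag{B2}$$

Averaging the generating function of the Hermite polynomials gives, for $\omega v>-1$,

$$L_v(u_{2k})=\frac{u_{2k}(0)}{\sqrt{1+\omega v}}\left(\frac{1-\omega v}{1+\omega v}\right)^k,\qquad L_v(u_{2k+1})=0.\tag{B3}$$

Finally, Mehler's formula for $|t|<1$ reads

$$\sum_jt^ju_j^{(1)}(x)u_j^{(1)}(y)=\frac{1}{\sqrt{\pi(1-t^2)}}\exp\left[\frac{4txy-(1+t^2)(x^2+y^2)}{2(1-t^2)}\right].\tag{B4}$$
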